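\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\SG{{\mathfrak S}}
\def\tto{{\rm tot}}
\def\Nor{\mathcal N}
\def\NN{\mathbb N}

\title{A log-concavity property of the steady state of the PASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exclusion process, permutations, Laguerre histories,
Lorentzian polynomials, log-concavity}

\begin{document}
\begin{abstract}
We prove that the steady state of the PASEP with open boundaries, five
parameters and asymmetry $q<1$ is described by a Lorentzian polynomial
in every size if and only if the rates lie in the fan region. In that
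region, the number of particles in any set of sites is therefore
log-concave and all Lipschitz observables have Gaussian tails. The proof
cuts a weighted path model into single steps and glues them back with
operations that preserve the Lorentzian property. For permutations
counted by their $31\!-\!2$ patterns, we also obtain log-concavity
coefficient by coefficient in $q$.
\end{abstract}
\maketitle

\section{Introduction}

The PASEP (Partially Asymmetric Simple Exclusion Process) is a Markov
chain of particles on $N$ sites, with an asymmetry $q$ and four boundary
rates $\alpha,\beta,\gamma,\delta$. Its steady state has many
combinatorial descriptions. When $\alpha=\beta=1$ and $\gamma=\delta=0$,
it is the distribution of the descent tops of a permutation weighted by
its $31\!-\!2$ patterns~\cite{CW1,SW}. Novelli, Thibon, and
Williams~\cite{NTW} related these weights to noncommutative symmetric
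functions, and Nunge~\cite{Nun} proved their conjecture by means of
weighted Dyck paths. For general rates, the steady state is given by the
staircase tableaux of Corteel and Williams~\cite{CW2}.

These formulas do not directly tell what the distribution looks like. For
$q=1$ this is well understood, because the generating polynomial
$Z_N(x_1,\dots,x_N)$ of the steady state is
\emph{stable}~\cite{BBL,BLV}, which yields log-concavity and
concentration. Br\"and\'en, Leander, and Visontai~\cite{BLV} asked what
remains of this picture when $q\ne1$. Stability itself does not remain.
It would make the number of particles in the left half of the system a
sum of independent Bernoulli variables, whereas for $\alpha=\beta=1$,
$\gamma=\delta=0$ and $q<1$ this number has a non-Gaussian limit
law~\cite{BW}.

We show that stability can be replaced by the Lorentzian property of
Br\"and\'en and Huh~\cite{BH}, also known as strong or complete
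log-concavity~\cite{Gur,ALOV}, and we determine when this is possible.
For $q<1$, \emph{the steady state $\pi_N$ is Lorentzian for all $N$ if
and only if the effective density of the left reservoir is at least that
of the right one} (Theorem~\ref{main}). This set of rates is called the
fan region. In elementary terms, the property says that for every state
$\tau$ the matrix
\begin{equation}\label{psd}
\big(\pi_N(\tau+i)\,\pi_N(\tau+j)-\pi_N(\tau)\,\pi_N(\tau+i+j)\big)_{i,j}
\end{equation}
is positive semidefinite. Here $i$ and $j$ run over the empty sites of
$\tau$, $\tau+i$ has one more particle at $i$, and the second term is $0$
when $i=j$. It implies that $Z_N$ is a log-concave function and that all
particle counts are log-concave. It also gives a modified log-Sobolev
inequality with a constant independent of $N$ and of the rates, and local
limit theorems. To our knowledge, log-concavity of $Z_N$ was not known
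for $q\neq1$ and general $N$, apart from product measures.

The proof follows the diagram
\begin{equation}
\text{steady state}
\overset{\ref{secPaths}}{\longrightarrow}\text{weighted paths}
\overset{\ref{secStep}}{\longrightarrow}\text{single steps}
\overset{\ref{secGlue}}{\longrightarrow}\text{Lorentzian polynomial}.
\end{equation}
The paths come from the representation of Enaud and Derrida~\cite{ED},
read as a two-layer model as in~\cite{HY}. At the permutation point they
are the large Laguerre histories used in~\cite{Nun}. We glue steps with
the operations that Br\"and\'en, Leake, and Pak~\cite{BLP} applied to
contingency tables. The new ingredient is the signature of one step. It
requires some care at the boundary, where the weights can be log-convex.

Two things are not achieved here. The sharpest homogenization of $Z_N$ is
shown to be Lorentzian only when $\gamma=\delta=0$ and
$\alpha,\beta\ge1-q$. Our inequalities are proved coefficientwise in $q$
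only for permutations, and we make no progress on the coefficientwise
positivity conjecture of Rains~\cite{CW3,CKK}.

Section~\ref{secBack} recalls the objects we need.
Section~\ref{secPaths} passes from the PASEP to paths, and
Section~\ref{secLor} from paths to Lorentzian polynomials. The main
theorem and its consequences are in Section~\ref{secMain}.
Section~\ref{secPerm} returns to permutations.

\section{Notations and background}\label{secBack}

\subsection{The PASEP}

A state is a word $\tau\in\{0,1\}^N$. We write $|\tau|=\sum\tau_i$ and
$x^\tau=\prod x_i^{\tau_i}$. A particle jumps to an empty neighbor at
rate $1$ to the right and $q$ to the left. Particles enter at site $1$ at
rate $\alpha$ and leave from it at rate $\gamma$. They leave from site
$N$ at rate $\beta$ and enter there at rate $\delta$. We assume
$\alpha,\beta>0$ and $\gamma,\delta,q\ge0$. The chain is then
irreducible, so its steady state $\pi_N$ is unique and continuous in the
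rates. We set $Z_N(x)=\sum_\tau\pi_N(\tau)x^\tau$.

For $q<1$ there are unique $a,b\ge0$ and $c,d\in[0,1)$ such that
\begin{equation}\label{param}
\alpha=\frac{1-q}{(1+a)(1-c)},\quad \gamma=ac\,\alpha,\qquad
\beta=\frac{1-q}{(1+b)(1-d)},\quad \delta=bd\,\beta .
\end{equation}
Indeed, $a$ and $-c$ are the roots of
$\alpha X^2-(1-q-\alpha+\gamma)X-\gamma$, and similarly on the right. The
effective densities of the reservoirs are $1/(1+a)$ and $b/(1+b)$, so the
\emph{fan region} is $ab\le1$. For example, $\alpha=\beta=1$ and
$\gamma=\delta=0$ give $a=b=0$ and $c=d=q$. We use the convention $0^0=1$
and the notation $(z;q)_h=\prod_{i<h}(1-zq^i)$.

\subsection{Permutations and Dyck paths}\label{secDyck}

For $\sigma\in\SG_n$, let $\tto(\sigma)$ count the pairs $(i,j)$ with
$j>i+1$ and $\sigma_{i+1}<\sigma_j<\sigma_i$. Put $\sigma_0=0$ and
$\sigma_{n+1}=n+1$, and define a word $p(\sigma)\in\{0,1\}^{2n}$ as
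follows. Its letter $p_{2k-1}$ is $1$ if the value $k$ is followed by a
larger value, and $p_{2k}$ is $1$ if $k$ is preceded by a larger value.
Reading $1$ as an up step, $p(\sigma)$ is a Dyck path. If $H_j$ is the
height of a Dyck path $p$ after $j$ steps, the Fran\c con-Viennot
bijection~\cite{FV}, in the form given in~\cite{Nun}, shows that
\begin{equation}\label{FV}
\sum_{\sigma:\,p(\sigma)=p}q^{\tto(\sigma)}
=\prod_{j\text{ odd}}\Big[\frac{H_j+1}2\Big],
\qquad [m]=1+q+\dots+q^{m-1}.
\end{equation}

\subsection{Lorentzian polynomials}

A homogeneous polynomial with nonnegative coefficients is
\emph{Lorentzian} if its support is M-convex and each of its partial
derivatives of degree two has a Hessian with at most one positive
eigenvalue. We shall meet two kinds of M-convex sets: the integer points
of a box with a given sum of coordinates, and the bases of a matroid. The
following facts are from~\cite{BH}.
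\begin{itemize}
\item[(L1)] Lorentzian polynomials are log-concave on the positive
orthant. Their class is closed under limits, partial derivatives,
nonnegative linear substitutions, and polarization.
\item[(L2)] The polynomial $\sum e_kx^ky^{K-k}$ is Lorentzian if and only
if $e_k/\binom Kk$ is log-concave with no internal zeros.
\item[(L3)] The generating polynomial of the bases of a matroid is
Lorentzian.
\end{itemize}
Let $\Nor$ be the linear map that divides each monomial by the factorials
of its exponents. A polynomial $f$ is \emph{denormalized Lorentzian} if
$\Nor(f)$ is Lorentzian.
\begin{itemize}
\item[(L4)] Denormalized Lorentzian polynomials are closed under
products, positive scalings of variables, identification of two
variables, and extraction of the coefficient of a power of a variable.
\end{itemize}
The first three operations are treated in~\cite[Cor.~3.8]{BH}
and~\cite[Lemma~4.8]{BLP}. The last one follows from (L1), since
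$\Nor([v^k]f)=\partial_v^k\Nor(f)|_{v=0}$.

\begin{definition}\label{defLor}
A probability measure $\mu$ on $\{0,1\}^N$ is \emph{Lorentzian} if
$F_K=\sum_\tau\mu(\tau)\,x^\tau y^{K-|\tau|}$ is denormalized Lorentzian
for every $K\ge N$.
\end{definition}

When $\mu$ has full support, a Schur complement in the Hessians shows
that this is equivalent to the positive semidefiniteness of the
matrices~\eqref{psd}. The generating polynomial of $\mu$ is the limit of
$K!\,\Nor(F_K)(x/K,1)$, so by (L1) it is then log-concave on the positive
orthant.

\section{From the PASEP to weighted paths}\label{secPaths}

\subsection{Histories}

\begin{definition}
A \emph{history} of size $N$ is a pair of words
$\tau,\tau'\in\{0,1\}^N$ together with integers $h_0,\dots,h_N\ge0$ such
that $h_i=h_{i-1}+\tau_i+\tau'_i-1$. Its \emph{type} is $\tau$, and its
\emph{weight} is
\begin{equation}\label{weight}
w_{h_0}\,a^{h_0}\,b^{h_N}\prod_{i=1}^N
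\big(1-d^{\tau_i}c^{\tau'_i}q^{h_{i-1}}\big),
\qquad w_h=\frac{(cd;q)_h}{(q;q)_h}.
\end{equation}
\end{definition}

For example, let $a=b=0$ and $c=d=q$. Then $h_0=h_N=0$ and the weight is
$(1-q)^N\prod[h_i+1]$. Up to the constant factor, this is~\eqref{FV} with
$n=N+1$, $\tau_i=p_{2i+1}$ and $\tau'_i=p_{2i}$. For $N=2$, the types
$00$, $10$, $01$, $11$ get total weights proportional to $1$, $2+q$, $1$,
$1$.

The next result is due to Enaud and Derrida~\cite{ED}; see
also~\cite{HY}. We recall the proof because we need its formulas.

\begin{proposition}\label{propED}
If $q<1$ and $ab<1$, then $\pi_N(\tau)$ is proportional to the total
weight of the histories of type $\tau$.
\end{proposition}

\begin{proof}
On sequences indexed by $h\ge0$, define $X_1=D$ and $X_0=E$ by
\begin{align*}
(Df)(h)&=(1-dq^h)f(h)+(1-cdq^h)f(h+1),\\
(Ef)(h)&=(1-q^h)f(h-1)+(1-cq^h)f(h).
\end{align*}
Let $e_s(h)=s^h$, $\langle f,g\rangle=\sum w_hf(h)g(h)$, and
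$X_\tau=X_{\tau_1}\cdots X_{\tau_N}$. The total weight of type $\tau$ is
$\langle e_a,X_\tau e_b\rangle$, which converges since $w$ is bounded.
For $\epsilon\in\{0,1\}$ we have
\begin{equation}\label{coh}
X_\epsilon e_s=s^{\epsilon-1}\big((1+s)\,e_s-d^\epsilon(1+cs)\,e_{qs}\big).
\end{equation}
Applying this twice shows that $DE-qED=(1-q)(D+E)$ on every $e_s$, hence
everywhere, as these operators are banded. It also gives
$(D-bdE)e_b=(1+b)(1-d)e_b$, that is,
$(\beta D-\delta E)e_b=(1-q)e_b$.

Since $w_h(1-cdq^h)=w_{h+1}(1-q^{h+1})$, the adjoints of $D$ and $E$ are
$E$ and $D$ with $c$ and $d$ exchanged. Hence
$(\alpha E^*-\gamma D^*)e_a=(1-q)e_a$. These three relations form the
Matrix Ansatz~\cite{DEHP}, which gives the result.
\end{proof}

\begin{remark}\label{remBig}
Let $q>1$ and $\gamma=\delta=0$. Then~\eqref{param} holds with $a=b=0$
and some $c,d>1$. Only histories with $h_0=h_N=0$ contribute, so the sums
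are finite and the same proof applies. All nonzero weights have the sign
$(-1)^N$.
\end{remark}

\subsection{Outside the fan region}

For $ab>1$ the sum over histories diverges, but it can be continued.
Under Liggett's condition $c=d=q$, positive continuations were given by
Bryc~\cite{Bry} and by Schmid and Yang~\cite{SY}. We only need the
following version. For $q<1$, $as<1$, and $\tau$ of length $N$, put
\begin{equation}\label{defR}
R(\tau;s)=\frac{(as;q)_\infty}{(acdsq^N;q)_\infty}\,
\langle e_a,X_\tau e_s\rangle .
\end{equation}

\begin{lemma}\label{lemR}
The function $R(\tau;s)$ is a polynomial in $a$ and $s$, and it is
positive for $a,s>0$. For all $a,b>0$, the probability $\pi_N(\tau)$ is
proportional to $R(\tau;b)$. Moreover, $R$ is unchanged when $\tau$ is
reversed and complemented and $(a,c)$ is exchanged with $(s,d)$.
\end{lemma}

\begin{proof}
The $q$-binomial theorem gives $R=1$ for the empty word. With
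$\omega=cdq^N$, Equation~\eqref{coh} becomes
\begin{multline}\label{rec}
R(\tau\epsilon;s)=s^{\epsilon-1}\big((1+s)(1-as\omega)R(\tau;s)\\
+d^\epsilon(1+cs)(as-1)R(\tau;qs)\big).
\end{multline}
This linear map sends $s^n$, for $0\le n\le N$, to
\[
\sum_{\epsilon'\in\{0,1\}}s^{n+\epsilon+\epsilon'-1}
\big((1-r)+(r-\omega)as\big),\qquad
r=d^\epsilon c^{\epsilon'}q^n\in[\omega,1].
\]
The coefficients $1-r$ and $r-\omega$ are nonnegative and not both zero.
Those of $s^{-1}$ and $s^{N+2}$ vanish. By induction, $R(\tau;s)$ is a
nonzero polynomial with nonnegative coefficients, of degree at most $N$
in $s$.

The stationarity equations for $R(\cdot\,;b)$ are rational identities in
$a$ and $b$. They hold for $ab<1$, hence always. The symmetry comes from
taking adjoints in~\eqref{defR}.
\end{proof}

\section{From weighted paths to Lorentzian polynomials}\label{secLor}

In this section $0<c,d,q<1$, and $M\ge2$ is a truncation level.

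\subsection{A single step}\label{secStep}

\begin{definition}
For a positive sequence $g=(g_h)$, the \emph{step polynomial} is
\[
L_g(x,x',u,v)=\sum g_h\,\big(1-d^{\epsilon}c^{\epsilon'}q^h\big)\,
x^{\epsilon}x'^{\,\epsilon'}u^hv^m,
\]
summed over $\epsilon,\epsilon'\in\{0,1\}$ and $h,m\ge0$ with
$\epsilon+\epsilon'+h+m=M$.
\end{definition}

Each monomial describes a step from height $h$ to height $M-1-m$. We
shall use $g=1$ in the bulk and $g=w$ for the first step. The sequence
$w$ is strictly log-convex when $cd>q$, so it cannot be treated as a
separate factor.

\begin{proposition}\label{propStep}
The polynomials $L_1$ and $L_w$ are denormalized Lorentzian.
\end{proposition}

\begin{proof}
The only vanishing term in the sum is that of $v^M$. The support is thus
cut out by $\epsilon,\epsilon'\le1$ and $m\le M-1$, and it is M-convex.

Apply $\partial_x^{\epsilon}\partial_{x'}^{\epsilon'}\partial_u^h
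\partial_v^m$, of total order $M-2$, to $\Nor(L_g)$. We may assume
$\epsilon,\epsilon'\le1$. Let $F\subseteq\{x,x'\}$ be the set of those
among $x,x'$ that were not differentiated. Set
\[
(\theta_x,\theta_{x'},\theta_u,\theta_v)=(d,c,q,1),\qquad
r=d^\epsilon c^{\epsilon'}q^h,\qquad
e=cdq^h=r\prod_{i\in F}\theta_i .
\]
The Hessian is supported on $F\cup\{u,v\}$. Its entry $(i,j)$ is
$g_{h+k}(1-r\theta_i\theta_j)$, where $k$ is the number of indices among
$i,j$ equal to $u$. The exceptions are the diagonal entries indexed by
$F$, which are $0$. After dividing by $g_h$ and rescaling the coordinate
$z_u$, the quadratic form is
\begin{equation}\label{hess}
H(z)=\Big(\sum_i z_i\Big)^2-r\Big(\sum_i\theta_iz_i\Big)^2
-\sum_{i\in F}(1-r\theta_i^2)z_i^2+Cz_u^2,
\end{equation}
where $C=(g_hg_{h+2}/g_{h+1}^2-1)(1-rq^2)$.

We first show that
\begin{equation}\label{boundC}
C\le(1-q)^2\frac e{1-e}.
\end{equation}
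This is clear for $g=1$. For $g=w$, we have
\[
C=\frac{q^h(1-q)(cd-q)}{1-e}\cdot\frac{1-rq^2}{1-q^{h+2}},
\]
and we may assume $cd>q$. Since $r\ge e$, the last fraction is at most
$(1-cdq^{h+2})/(1-q^{h+2})$, hence at most $(1-cdq^2)/(1-q^2)$.
Then~\eqref{boundC} follows from
\[
cd(1-q)(1-q^2)-(cd-q)(1-cdq^2)=q(1-cd)(1-cdq)\ge0 .
\]

Now put $s=\sum\theta_iz_i$ and consider the hyperplane $\sum z_i=rs$. It
suffices to prove that $H\le0$ there. As
$1-r\theta_i^2\ge1-\theta_i$, on this hyperplane we have
\[
H(z)\le Cz_u^2-Q,\qquad
Q=r(1-r)s^2+\sum_{i\in F}(1-\theta_i)z_i^2 .
\]
We also have $(1-q)z_u=-(1-r)s-\sum_{i\in F}(1-\theta_i)z_i$. By the
Cauchy-Schwarz inequality,
\[
(1-q)^2z_u^2\le\Big(\frac1r-1+\sum_{i\in F}(1-\theta_i)\Big)Q .
\]
Finally,
\[
\sum_{i\in F}(1-\theta_i)\le\log\frac re\le\frac re-1
\le\frac1e-\frac1r .
\]
Thus $(1-q)^2z_u^2\le(1/e-1)Q$, and~\eqref{boundC} gives $Cz_u^2\le Q$.
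\end{proof}

\subsection{Gluing the steps}\label{secGlue}

\begin{proposition}\label{propGlue}
The polynomial
\[
P_M=\sum w_{h_0}\prod_{i=1}^N\big(1-d^{\tau_i}c^{\tau'_i}q^{h_{i-1}}\big)\;
x^\tau x'^{\,\tau'}u^{h_0}v^{M-1-h_N},
\]
summed over the histories with $h_1,\dots,h_N<M$, is denormalized
Lorentzian.
\end{proposition}

\begin{proof}
Set $v_N=v$ and form the product
\[
L_w(x_1,x'_1,u,v_1)\prod_{i=2}^NL_1(x_i,x'_i,v_{i-1},v_i).
\]
For $i<N$, the exponent of $v_i$ is $M-1$ exactly when step $i$ ends at
the height where step $i+1$ starts. So $P_M$ is the coefficient of
$(v_1\cdots v_{N-1})^{M-1}$ in this product. We conclude by
Proposition~\ref{propStep} and (L4).
\end{proof}

\section{Main result}\label{secMain}

\subsection{The Lorentzian region}

\begin{theorem}\label{main}
Let $0\le q<1$, $\alpha,\beta>0$, and $\gamma,\delta\ge0$.
\begin{enumerate}
\item If $ab\le1$, then $\pi_N$ is Lorentzian for every $N$.
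\item If $ab>1$, then for all large $N$ the function
$t\mapsto Z_N(t,\dots,t)$ is not log-concave on $(0,\infty)$. In
particular, $\pi_N$ is not Lorentzian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By continuity and (L1), we may assume $0<c,d,q<1$, $a,b>0$, and
$ab<1$. In $P_M$, substitute $x'_i=y$, $u=ay$, $v=y/b$, and multiply by
$b^{M-1}$. By (L4), the result
\[
\sum_\tau W_M(\tau)\,x^\tau y^{N+M-1-|\tau|}
\]
is denormalized Lorentzian. Here $W_M(\tau)$ is the total weight of the
histories of type $\tau$ with $h_1,\dots,h_N<M$. Fix $K\ge N$. Applying
$\Nor$ and differentiating $N+M-1-K$ times in $y$, we see that
$\sum W_M(\tau)x^\tau y^{K-|\tau|}$ is denormalized Lorentzian for large
$M$. Let $M\to\infty$ and use Proposition~\ref{propED}.

(2) Put $Y_N(t;s)=\sum_\tau R(\tau;s)t^{|\tau|}$ and
$\lambda_t(s)=(1+ts)(1+1/s)$. By Lemma~\ref{lemR}, $Y_N(t;b)$ is a
positive multiple of $Z_N(t,\dots,t)$. Equation~\eqref{rec} gives
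\begin{multline}\label{recY}
Y_{N+1}(t;s)=\lambda_t(s)(1-acdsq^N)\,Y_N(t;s)\\
+\frac{(1+tds)(1+cs)}s(as-1)\,Y_N(t;qs).
\end{multline}
At $s=b$ the second term is nonnegative, and $1-abcdq^N$ tends to $1$.
Together with the symmetry of Lemma~\ref{lemR}, this gives, for all
$t>0$,
\begin{equation}\label{lower}
\liminf_N Y_N(t;b)^{1/N}\ge\max\big(\lambda_t(b),\lambda_t(1/a)\big).
\end{equation}

At $t_0=a/b$, both values on the right are equal to
$\Lambda=(1+a)(1+1/b)$. We claim that
\begin{equation}\label{upper}
\limsup_N Y_N(t_0;s)^{1/N}\le\Lambda\qquad(0\le s\le b).
\end{equation}
First let $s<s'<1/a$. The operator $t_0D+E$ has nonnegative entries, and
$(t_0D+E)e_{s'}\le\lambda_{t_0}(s')e_{s'}$ by~\eqref{coh}. Since
$e_s\le e_{s'}$, formula~\eqref{defR} bounds the upper limit by
$\lambda_{t_0}(s')$, which tends to $\Lambda$ as $s'\to1/a$.

Next let $1/a\le s\le b$. The function $\lambda_{t_0}$ is convex, so
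$\lambda_{t_0}(s)\le\Lambda$. Then~\eqref{recY} shows
that~\eqref{upper} at $qs$ implies~\eqref{upper} at $s$. Finitely many
such steps prove the claim.

Suppose that $Y_N(\cdot\,;b)$ is log-concave for infinitely many $N$.
Then~\eqref{lower} and~\eq{upper} give, for $0<\varepsilon<t_0$,
\[
\Lambda^2\ge\lambda_{t_0+\varepsilon}(b)\,\lambda_{t_0-\varepsilon}(1/a)
=\big(\Lambda+\varepsilon(1+b)\big)\big(\Lambda-\varepsilon(1+1/a)\big).
\]
This is false for small $\varepsilon$, because $b>1/a$.
\end{proof}

When $a=b=0$, the factorials in Definition~\ref{defLor} can be removed.
This case includes permutations, for every value of $q$.

\begin{theorem}\label{sharp}
Let $q\ge0$, $\gamma=\delta=0$, and $\alpha,\beta\ge1-q$. Then the
polynomial $\sum_\tau\pi_N(\tau)\,x^\tau y^{N-|\tau|}$ is Lorentzian.
\end{theorem}

\begin{proof}
By continuity, we may assume that $c,d,q$ all lie in $(0,1)$ or all lie
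in $(1,\infty)$. In both cases $a=b=0$.

In the first case, take $M>N$ and extract the coefficient of
$u^0v^{M-1}$ in $P_M$. It is multi-affine, hence Lorentzian, and its
degree is $N$. Setting $x'_i=y$ gives the result by (L1).

In the second case, use Remark~\ref{remBig} and replace every step
polynomial by $-L_1$. Its coefficients are nonnegative and its support is
unchanged. By~\eqref{hess}, its Hessians are
\[
r\Big(\sum_i\theta_iz_i\Big)^2-\Big(\sum_i z_i\Big)^2
-\sum_{i\in F}(r\theta_i^2-1)z_i^2,\qquad r,\theta_i\ge1 .
\]
They have at most one positive eigenvalue, and the same gluing applies.
\end{proof}

\subsection{Other properties of the steady state}

In this subsection $q<1$ and $ab\le1$.

\begin{corollary}\label{corCount}
Let $S$ be a set of sites and let $\nu_k$ be the probability that $S$
contains $k$ particles. Then $k!\,\nu_k$ and $(|S|-k)!\,\nu_k$ are
log-concave sequences, and so is $\nu_k$. This remains true after
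weighting each particle by a positive factor depending on its site, and
after conditioning on any sites outside $S$.
\end{corollary}

\begin{proof}
Weighting and conditioning are scalings and coefficient extractions in
$F_K$. Now identify with $y$ the remaining variables outside $S$, apply
$\Nor$, and set $x_i=x$ for $i\in S$. By (L4) and (L1), the polynomial
$\sum\nu_kx^ky^{K-k}/(K-k)!$ is Lorentzian, with $K$ lowered by the
number of particles fixed by the conditioning. So $k!\,\nu_k$ is
log-concave by (L2). For the second sequence, reverse the lattice and
exchange particles with holes, which exchanges $a$ and $b$.
\end{proof}

Let $\tau-i$ be the state $\tau$ with the particle at $i$ removed.

\begin{corollary}\label{corLSI}
For every positive function $G$ on states,
\[
\operatorname{Ent}_{\pi_N}(G)\le\sum_\tau\pi_N(\tau)\sum_{i:\,\tau_i=1}
\big(G(\tau)-G(\tau-i)\big)\log\frac{G(\tau)}{G(\tau-i)} .
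\]
Hence, if $f$ changes by at most $1$ when one site is changed, then
$\pi_N(|f-\mathbb Ef|\ge t)\le2e^{-t^2/(8N)}$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Polarize $y$ into $K$ variables in $\Nor(F_K)(x/K,y)$. We obtain a
multi-affine Lorentzian polynomial of degree $K$. It defines a measure on
pairs $(\tau,B)$, where $B\subseteq\{1,\dots,K\}$ and $|\tau|+|B|=K$,
with weights $\pi_N(\tau)\,|\tau|!\,K^{-|\tau|}$. Its first marginal
tends to $\pi_N$ as $K\to\infty$.

Consider the reversible chain that deletes one of the $K$ elements
uniformly and then adds an element with probability proportional to the
resulting weight. Cryan, Guo, and Mousa~\cite[Theorem~1]{CGM} prove that
for such a measure the Dirichlet form of this chain satisfies
$\operatorname{Ent}(G)\le K\mathcal E(G,\log G)$. The chain goes from
$\tau$ to $\tau-i$ with probability $1/K+O(K^{-2})$. It displaces a
particle with probability $O(K^{-2})$. Letting $K\to\infty$ and using
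reversibility gives the first inequality.

For $G=e^{\ell f}$ with $0\le\ell\le1$, its right side is at most
$N\ell(e^\ell-1)\,\mathbb EG\le2N\ell^2\,\mathbb EG$. Herbst's argument
then gives $\log\mathbb Ee^{\ell(f-\mathbb Ef)}\le2N\ell^2$. We may
assume $t\le N$. Take $\ell=t/(4N)$, for $f$ and for $-f$.
\end{proof}

\begin{corollary}
Let $T_N$ be the number of particles in a set of sites $S_N$. Suppose
that $(T_N-m_N)/s_N$ converges in law, with $s_N\to\infty$, and that the
limit has a continuous density $\varphi$. Then
\[
\sup_k\big|s_N\,\pi_N(T_N=k)-\varphi\big((k-m_N)/s_N\big)\big|
\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
Interpolate $\log\pi_N(T_N=k)$ linearly. By Corollary~\ref{corCount}, the
exponential of the result is log-concave. By unimodality, its integrals
over half-lines differ from the corresponding probabilities by
$O(\max_k\pi_N(T_N=k))$, which tends to $0$. After rescaling and
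normalizing, we thus have log-concave densities that converge weakly to
$\varphi$. Such densities converge uniformly when the limit is
continuous~\cite[Prop.~2]{CS}.
\end{proof}

For example, when $a,b<1$, the number of particles in the first
$\lfloor\xi N\rfloor$ sites, $0<\xi\le1$, has the limit law of a Brownian
motion plus an independent excursion at time $\xi$, up to
scaling~\cite{BW}. The corollary turns this into a local limit theorem.

\section{A variation on permutations}\label{secPerm}

For permutations, log-concavity holds for each power of $q$ separately.
We use the Dyck word $p(\sigma)$ of Section~\ref{secDyck}.

\begin{definition}
For $X\subseteq\{1,\dots,2n\}$, let $d^X_k(q)$ be the sum of
$q^{\tto(\sigma)}$ over the $\sigma\in\SG_n$ such that $p(\sigma)$ has
exactly $k$ up steps in $X$.
\end{definition}

If $X$ consists of odd positions, these polynomials count permutations by
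their number of descent tops in a prescribed set of values. All the odd
positions together give the $q$-Eulerian polynomials of
Williams~\cite{Wil,SW}. For $n=4$, they are $1$, $6+4q+q^2$, $6+4q+q^2$,
and $1$.

\begin{theorem}
For all $X$ and all $k\le l$, the polynomial
$d^X_kd^X_l-d^X_{k-1}d^X_{l+1}$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
By~\eqref{FV}, both products are weighted sums over pairs $(p,p')$ of
Dyck words. We group the pairs by the word $s=p+p'$, which satisfies
$\sum_{i\in X}s_i=k+l$ in both products. Fix $s$, and put
\[
\bar H_j=\sum_{i\le j}s_i-j,\qquad \Delta_j=\sum_{i\le j}(p_i-p'_i).
\]
The two paths have heights $\bar H_j\pm\Delta_j$. The parity of
$\Delta_j$ is determined by $s$, and $\bar H_{2n}=0$.

The weight of a pair of binary words with sum $s$ is
$\prod_j\phi_j(|\Delta_j|)$, where $\phi_j(r)=0$ for $r>\bar H_j$. For
$r\le\bar H_j$, we have $\phi_j(r)=1$ if $j$ is even, and
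\[
\phi_j(r)=\Big[\frac{\bar H_j+r+1}2\Big]\Big[\frac{\bar H_j-r+1}2\Big]
\quad\text{if $j$ is odd}.
\]
Since $[A][B]-[A+1][B-1]=q^{B-1}[A-B+1]$ for $A\ge B\ge1$, each
difference $\phi_j(r)-\phi_j(r+2)$ lies in $\NN[q]$. The weight is
therefore a combination, with coefficients in $\NN[q]$, of indicator
functions of \emph{tubes} $\{|\Delta_j|\le r_j\text{ for all }j\}$ with
$r_{2n}=0$.

Fix a nonempty tube. A pair in it is determined by the restriction of $p$
to the positions where $s_i=1$. These restrictions have a fixed sum, and
their partial sums range over prescribed intervals. They are thus the
bases of a lattice path matroid~\cite{BMN}.

Let $e_m$ count the pairs in the tube with
$\sum_{i\in X}(p_i-p'_i)=m$. By (L3), (L1), and (L2), the sequence $e_m$
is log-concave with no internal zeros along its parity class. This is
Stanley's inequality~\cite{Sta}, in the generality of~\cite{BH}.
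Exchanging $p$ and $p'$ gives $e_m=e_{-m}$, so $e_m$ does not increase
with $|m|$ in that class. The tube contributes $e_{k-l}-e_{k-l-2}\ge0$,
which proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant,
\emph{Log-concave polynomials III}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem{BMN} J. Bonin, A. de Mier, M. Noy, \emph{Lattice path matroids:
enumerative aspects and Tutte polynomials}, J. Combin. Theory A 104
(2003).
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. Liggett, \emph{Negative
dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22
(2009).
\bibitem{BH} P. Br\"and\'en, J. Huh, \emph{Lorentzian polynomials}, Ann.
of Math. 192 (2020).
\bibitem{BLP} P. Br\"and\'en, J. Leake, I. Pak, \emph{Lower bounds for
contingency tables via Lorentzian polynomials}, Israel J. Math. 253
(2023).
\bibitem{BLV} P. Br\"and\'en, M. Leander, M. Visontai, \emph{Multivariate
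Eulerian polynomials and exclusion processes}, arXiv:1405.6919.
\bibitem{Bry} W. Bryc, \emph{Stationary distribution of open asymmetric
simple exclusion processes on an interval as a marginal of a two-layer
ensemble}, arXiv:2408.06535.
\bibitem{BW} W. Bryc, Y. Wang, \emph{Limit fluctuations for density of
asymmetric simple exclusion processes with open boundaries}, Ann. Inst.
H. Poincar\'e Probab. Statist. 55 (2019).
\bibitem{CKK} Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu, M. Song,
\emph{An explicit formula for Koornwinder moments and Rains' positivity
conjecture}, arXiv:2606.14241.
\bibitem{CW1} S. Corteel, L. Williams, \emph{Tableaux combinatorics for
the asymmetric exclusion process}, Adv. Appl. Math. 39 (2007).
\bibitem{CW2} S. Corteel, L. Williams, \emph{Tableaux combinatorics for
the asymmetric exclusion process and Askey-Wilson polynomials}, Duke
Math. J. 159 (2011).
\bibitem{CW3} S. Corteel, L. Williams, \emph{Macdonald-Koornwinder
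moments and the two-species exclusion process}, arXiv:1505.00843.
\bibitem{CGM} M. Cryan, H. Guo, G. Mousa, \emph{Modified log-Sobolev
inequalities for strongly log-concave distributions}, Ann. Probab. 49
(2021).
\bibitem{CS} M. Cule, R. Samworth, \emph{Theoretical properties of the
log-concave maximum likelihood estimator of a multidimensional density},
Electron. J. Stat. 4 (2010).
\bibitem{DEHP} B. Derrida, M. Evans, V. Hakim, V. Pasquier, \emph{Exact
solution of a 1D asymmetric exclusion model using a matrix formulation},
J. Phys. A 26 (1993).
\bibitem{ED} C. Enaud, B. Derrida, \emph{Large deviation functional of
the weakly asymmetric exclusion process}, J. Stat. Phys. 114 (2004).
\bibitem{FV} J. Fran\c con, G. Viennot, \emph{Permutations selon leurs
pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et
nombres de Genocchi}, Discrete Math. 28 (1979).
\bibitem{Gur} L. Gurvits, \emph{On multivariate Newton-like
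inequalities}, Advances in Combinatorial Mathematics, Springer, 2009.
\bibitem{HY} M. Hegde, Z. Yang, \emph{Large deviation principle for the
stationary measures of open asymmetric simple exclusion processes},
arXiv:2412.12026.
\bibitem{NTW} J.-C. Novelli, J.-Y. Thibon, L. Williams,
\emph{Combinatorial Hopf algebras, noncommutative Hall-Littlewood
functions, and permutation tableaux}, Adv. Math. 224 (2010).
\bibitem{Nun} A. Nunge, \emph{An equivalence of multistatistics on
permutations}, J. Combin. Theory A 157 (2018).
\bibitem{SY} D. Schmid, Z. Yang, \emph{Sharp approximations for the
stationary measures of the open ASEP I: The shock region},
arXiv:2610.37639.
\bibitem{Sta} R. Stanley, \emph{Two combinatorial applications of the
Aleksandrov-Fenchel inequalities}, J. Combin. Theory A 31 (1981).
\bibitem{SW} E. Steingr\'imsson, L. Williams, \emph{Permutation tableaux
and permutation patterns}, J. Combin. Theory A 114 (2007).
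\bibitem{Wil} L. Williams, \emph{Enumeration of totally positive
Grassmann cells}, Adv. Math. 190 (2005).
\end{thebibliography}

\end{document}
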